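\documentclass{amsproc}

\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Swiss-Cheese Algebras, One Disk at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voronov's description of algebras over the
homology of the Swiss-cheese operad. It is a single induction on the
number of disks: a new disk either stands aside or circles one of the
old disks, and a new variable either factors out or is bracketed with
one of the old variables. The topology needed is the exact sequence of
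a pair. F.~Cohen's theorem on the little disks operad, from which
earlier proofs start, is not assumed and comes out as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to prove, briefly and from scratch, the
main theorem of Alexander Voronov's paper \cite{vor}: the homology of
the Swiss-cheese operad governs pairs made of a Gerstenhaber algebra
and an associative algebra over it. The original proof has three
layers. It quotes Fred Cohen's theorem \cite{coh} on the little disks
operad, identifies the Swiss-cheese operad with a product in the
homotopy category, and determines the algebras over such products.
Eduardo Hoefel's treatment of a variant \cite{hoe} also rests on
Cohen's theorem. That theorem is the deepest part of the statement.
The most elementary account of it known to us, by Dev Sinha
\cite{sin}, goes through the cohomology ring of configuration spaces, a
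pairing between trees and graphs, and a spectral sequence. We replace
all of these layers by one induction, which treats the two operads
together. From algebraic topology it needs only the exact sequence of a
pair, excision, the K\"unneth formula, and fundamental classes.

The ingredients are classical. Forgetting one point of a configuration
is the method of Edward Fadell and Lee Neuwirth \cite{fn}, and the
resulting additive splitting of homology was known to Vladimir Arnold
\cite{arn} and to Cohen. Cycles of orbiting points go back to Cohen,
and Sinha obtains the Jacobi identity from a manifold bounding three of
them. Our bounding manifold, a disk with holes, is the usual contour
deformation of conformal field theory. What we add is the organization.
Once the splitting is written in terms of operad compositions, the
axioms are seen to produce the same recursion, and nothing further has
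to be computed on either side.

\section{Disks, semidisks, and their centers}

We work over an arbitrary field. A class in $H_q$ has degree $-q$, the
degree of $a$ is written $|a|$, and the Koszul sign rule is in force.

For $m \ge 0$, let $D(m)$ be the space of $m$ labeled disks with
disjoint interiors in the closed unit disk of $\nc$. For $m \ge 0$ and
$n \ge 1$, let $S(m,n)$ be the space of $m$ labeled disks and $n$
labeled upper semidisks centered on the real axis, all with disjoint
interiors, in the closed unit upper semidisk. A rescaled point of $D$
can be glued into a disk, and a rescaled point of $S$ into a semidisk.
We write $x \circ_i y$ for the result of gluing $y$ into the $i$th disk
of $x$. Gluing in the single point of $D(0)$ erases a disk. These
compositions make $D$ and $S$ into a two-colored operad, the
\emph{Swiss-cheese operad}, whose homology we denote by $H_\bullet(S)$.
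An \emph{algebra over} $H_\bullet(S)$ is a pair of graded vector spaces
$V_1$, $V_2$ with linear maps of degree zero
\[
H_\bullet(D(m)) \to \Hom(V_1^{\otimes m}, V_1), \qquad
H_\bullet(S(m,n)) \to \Hom(V_1^{\otimes m} \otimes V_2^{\otimes n}, V_2)
\]
respecting compositions, identities, and relabelings. In the language
of \cite{vor}, this is an algebra over a relative operad.

From now on $X(m)$ stands for either $D(m)$ or $S(m,n)$, with $n$
fixed, and $\Omega$ is accordingly the open unit disk or the open unit
upper semidisk. Let $F(m)$ be the space of $m$ distinct labeled points
$z_1, \dots, z_m \in \Omega$, accompanied in the second case by $n$
distinct labeled points of the interval $(-1,1)$.

\begin{lem}
\label{centers}
The map $c: X(m) \to F(m)$ recording the centers is a homotopy
equivalence.
\end{lem}

\begin{proof}
Let $\varepsilon: F(m) \to (0,\infty)$ be one third of the least of the
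following distances: between two centers, from the center of a disk to
$\partial\Omega$, and from the center of a semidisk to $\pm 1$. Making
all radii equal to $\varepsilon$ defines a continuous section $\sigma$
of $c$. When the centers are fixed, the admissible radii are cut out by
linear inequalities. So linear interpolation of the radii joins
$\sigma c$ to the identity.
\end{proof}

We will identify the homology of $X(m)$ with that of $F(m)$ by means of
$c$. The lemma shows that $D(m)$ is path connected, and that two points
of $S(m,n)$ lie in the same path component exactly when their semidisks
come in the same order. It also shows that $D(1)$ and the $n!$
components of $S(0,n)$ are contractible.

For $\theta$ on the unit circle $S^1$, let $\ell(\theta) \in D(2)$
consist of two disks of radius $1/4$, the first centered at $\theta/2$
and the second at $0$. Put
\[
\beta = \ell_*[S^1] \in H_1(D(2)),
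\]
and let
\[
1 \in H_0(D(0)), \quad \mu \in H_0(D(2)), \quad
\alpha \in H_0(S(1,1)), \quad \nu \in H_0(S(0,2))
\]
be the classes of points, the first semidisk being on the left in the
case of $\nu$.

These classes give two ways of adding a new disk, labeled $0$, to a
class $f \in H_\bullet(X(m))$. The class $Af$ is obtained by gluing $f$
into the second disk of $\mu$ if $X = D$, or into the semidisk of
$\alpha$ if $X = S$. The remaining disk of $\mu$ or $\alpha$ gets the
label $0$. For $1 \le i \le m$, the class $B_i f$ is $f \circ_i \beta$,
with the orbiting disk labeled $0$ and the central one labeled $i$.

\begin{prop}
\label{split}
The map
\begin{equation}
\label{psi}
\Psi(f, g_1, \dots, g_m) = Af + B_1 g_1 + \dots + B_m g_m
\end{equation}
is a bijection from $H_\bullet(X(m))^{\oplus (m+1)}$ to
$H_\bullet(X(m+1))$.
\end{prop}

\begin{proof}
The space $F(m+1)$ is obtained from $F(m) \times \Omega$, with $z_0$ as
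the coordinate on $\Omega$, by deleting the $m$ closed sets
$\{z_0 = z_i\}$. Since $\Omega$ is convex, the exact sequence of this
pair reads
\[
\dots \to H_{q+1}\bigl(F(m) \times \Omega, F(m+1)\bigr)
\xrightarrow{\partial} H_q(F(m+1)) \xrightarrow{\pi} H_q(F(m)) \to \cdots,
\]
where $\pi$ forgets $z_0$. Erasing the disk $0$ from $Af$ leaves $f$
glued into a point of $D(1)$ or $S(0,1)$. These spaces are path
connected and contain the identities, so $\pi A = \id$. Hence $A$ and
$\partial$ are injective, and
$H_\bullet(F(m+1)) = \im A \oplus \im \partial$.

The sets $\{|z_0 - z_i| < \varepsilon\}$, with $\varepsilon$ as in
Lemma~\ref{centers}, are disjoint open neighborhoods of the deleted
sets. The substitution $z_0 = z_i + \varepsilon w$ turns the $i$th of
them into $F(m) \times \{|w| < 1\}$ and the deleted set into
$\{w = 0\}$. By excision and the K\"unneth formula, the relative group
is therefore a sum of $m$ copies of $H_{q-1}(F(m))$. On the $i$th copy,
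$\partial$ sends $g$, up to sign, to the image of $g \times [S^1]$
under the map
\[
F(m) \times S^1 \to F(m+1), \qquad
(y, \theta) \mapsto (y,\ z_0 = z_i + \varepsilon\theta/2).
\]
This map records the centers of $\sigma(y) \circ_i \ell(\theta)$, so
the image is $B_i g$.
\end{proof}

\section{Formal operations}

A \emph{G-algebra (Gerstenhaber algebra) with a unit} is a graded
commutative associative algebra $V_1$ with a unit $1$ and a bracket
$[a,b]$ of degree $-1$. The bracket satisfies the antisymmetry and
Jacobi identities of a graded Lie algebra on $V_1[1]$, and each
$[a,-]$ is a graded derivation of the product that kills $1$. In terms
of $\{a,b\} = (-1)^{|a|}[a,b]$, the axioms involving the bracket are
\begin{gather}
\label{symm}
\{a,b\} = (-1)^{|a||b|}\{b,a\}, \qquad \{a,1\} = 0,\\
\label{deriv}
(-1)^{(|u|+1)|f|} \{u, f(a,b)\}
= f(\{u,a\},b) + (-1)^{(|u|+1)|a|} f(a,\{u,b\}).
\end{gather}
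Here $f$ is either the product, which gives the Leibniz rule, or the
bracket $\{-,-\}$, which gives the Jacobi identity.

A \emph{graded associative algebra over} $V_1$ is a graded associative
algebra $V_2$, not necessarily with a unit, with an action
$V_1 \otimes V_2 \to V_2$ of degree zero such that
\begin{equation}
\label{action}
1v = v, \qquad (uu')v = u(u'v), \qquad
u(vv') = (uv)v' = (-1)^{|u||v|} v(uv')
\end{equation}
for $u, u' \in V_1$ and $v, v' \in V_2$.

Let $\PP$ be the two-colored operad whose generators are $1$, the
bracket, and the three products $uu'$, $uv$, $vv'$, and whose relations
are all the axioms above. By construction, its algebras are the pairs
$(V_1,V_2)$ just described. Its components are indexed in the same way
as the spaces $D(m)$ and $S(m,n)$, and we write $\PP_X(m)$ for the
one that corresponds to $X(m)$. It is spanned by \emph{monomials}:
expressions built from the generators in which each of the variables
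$u_1, \dots, u_m$, and also $v_1, \dots, v_n$ if $X = S$, occurs once.
We give the variables degree zero. The compositions which defined $A$
and $B_i$ make sense in $\PP$, where they read
\[
Af = u_0 f, \qquad
B_i f = f(u_1, \dots, \{u_0,u_i\}, \dots, u_m; v_1, \dots, v_n).
\]
So \eqref{psi} also defines a map
$\Psi: \PP_X(m)^{\oplus(m+1)} \to \PP_X(m+1)$.

\begin{prop}
\label{span}
The space $\PP_D(0)$ is spanned by $1$, and $\PP_S(0)$ by the $n!$
words $v_{\tau(1)} \cdots v_{\tau(n)}$, $\tau \in \Sigma_n$. For every
$m \ge 0$, the map $\Psi: \PP_X(m)^{\oplus(m+1)} \to \PP_X(m+1)$ is
surjective.
\end{prop}

\begin{proof}
The first assertion follows from $1 \cdot 1 = 1$, $\{1,1\} = 0$,
$1v = v$, and the associativity of $vv'$.

Say that a monomial has type $A$ if it is of the form $u_0 f$, and type
$B$ if it contains some $\{u_0,u_i\}$ as a subexpression. We show, by
induction on length, that any monomial $w$ containing $u_0$ is a linear
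combination of monomials of these types. If $w = u_0$, then
$w = u_0 1$. Otherwise $w$ is a binary generator applied, in some
order, to a monomial $w'$ containing $u_0$ and a monomial $h$. By
induction we may assume that $w'$ has type $A$ or $B$. If $w'$ has type
$B$, so does $w$. Suppose then that $w' = u_0 f$. If the generator is
one of the three products, then commutativity and associativity in
$V_1$, or \eqref{action}, move $u_0$ to the front, and $w$ has type $A$
up to sign. If it is the bracket, then \eqref{symm} and the Leibniz
rule give
\[
w = \pm \{h, u_0 f\} = \pm\, u_0 \{h,f\} \pm \{u_0,h\} f.
\]
The first term has type $A$. Repeated use of \eqref{deriv} and of
$\{u_0,1\} = 0$ expands $\{u_0,h\}$ into a signed sum of copies of $h$,
each with one variable $u_i$ replaced by $\{u_0,u_i\}$. So the second
term is a combination of monomials of type $B$.
\end{proof}

\section{Swiss-cheese algebras}

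The two propositions describe the same recursion, and it remains to
compare them.

\begin{thm}[Voronov {\cite[Theorem 3.3]{vor}}]
\label{main}
To make graded vector spaces $V_1$ and $V_2$ into an algebra over
$H_\bullet(S)$ is the same as to make $V_1$ a G-algebra with a unit and
$V_2$ a graded associative algebra over the commutative algebra $V_1$.
More precisely, there is an isomorphism of two-colored operads
$\phi: \PP \to H_\bullet(S)$ which sends $1$, $uu'$, $\{u,u'\}$, $uv$,
$vv'$ to $1$, $\mu$, $\beta$, $\alpha$, $\nu$, respectively.
\end{thm}

\begin{df}
Following \cite{vor}, we call such a pair $(V_1,V_2)$ a
\emph{Swiss-cheese algebra}.
\end{df}

\begin{proof}
1. \emph{The axioms hold in homology, so $\phi$ is defined.} An axiom
not involving the bracket equates the classes of two points of $D(m)$,
or of two points of $S(m,n)$ whose semidisks come in the same order.
Such points are joined by a path. The operation $\{a,1\}$ lies in
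$H_1(D(1)) = 0$. The homotopy $((1-s)\theta/2, -s\theta/2)$,
$0 \le s \le 1$, carries the centers of $\ell(\theta)$ to those of
$\ell(-\theta)$ with the labels exchanged. Since
$\theta \mapsto -\theta$ has degree one, $\beta$ is symmetric. This
proves \eqref{symm}.

For \eqref{deriv}, let $M$ be the point $1 \in S^1$ or all of $S^1$, so
that $f = \ell_*[M]$ is $\mu$ or $\beta$. The set
\[
W = \{ (t,z) \in M \times \nc \;:\;
|z| \le 2, \ |z - t/2| \ge 1/8, \ |z| \ge 1/8 \}
\]
is a compact oriented manifold, a family of disks with two holes. Map
it to the space $F(3)$ of centers of $D(3)$ by
$(z_0,z_1,z_2) = \frac14 (z, t/2, 0)$. The boundary of $W$ consists of
three copies of $M \times S^1$, with coordinates $(t,\theta)$:
\[
z = 2\theta, \qquad z = t/2 + \theta/8, \qquad z = \theta/8 .
\]
The outer copy is oriented oppositely to the two inner ones. On the
outer copy our map gives the centers of $\ell(\theta) \circ_2 \ell(t)$.
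On the inner copies it gives the centers of
$\ell(t) \circ_i \ell(\theta)$, $i = 1,2$, scaled by $1/4$, and this
scaling is homotopic to the identity of $F(3)$. Now $\partial W$ is
homologous to zero in $W$, and exchanging the factors of
$M \times S^1$ costs the sign $(-1)^{|f|}$. Therefore
\[
(-1)^{|f|}\, \beta \circ_2 f = B_1 f + B_2 f,
\]
the first disk of $\beta$ being labeled $0$. Written out on
$u \otimes a \otimes b$ with the Koszul rule, this identity is
\eqref{deriv}.

2. \emph{The map $\phi: \PP_X(m) \to H_\bullet(X(m))$ is bijective.} We
use induction on $m$. For $m = 0$, the spanning set of
Proposition~\ref{span} is sent bijectively to a basis, because $D(0)$
is a point and $S(0,n)$ has $n!$ contractible components. Assume the
claim for $m$. As a morphism of operads, $\phi$ commutes with $A$ and
with each $B_i$. So the composite
\[
\PP_X(m)^{\oplus(m+1)} \xrightarrow{\ \Psi\ } \PP_X(m+1)
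\xrightarrow{\ \phi\ } H_\bullet(X(m+1))
\]
equals $\Psi \circ \phi^{\oplus(m+1)}$, which is bijective by the
induction hypothesis and Proposition~\ref{split}. The first arrow is
thus injective. It is surjective by Proposition~\ref{span}. Hence both
arrows are bijective.
\end{proof}

\begin{rem}
The case $X = D$ is Cohen's theorem \cite{coh} for the plane: algebras
over $H_\bullet(D)$ are G-algebras with a unit. Passing from it to the
Swiss-cheese operad has cost only a different starting point for the
induction and a few more relations between classes of points.
\end{rem}

\section{Swiss-cheese algebras with two units}

The operad is often enlarged by allowing $n = 0$; see \cite{hoe,idr}.
Suppose we admit all the spaces $S(m,0)$, including the point $S(0,0)$,
and add to $\PP$ a generator $e$ with values in $V_2$ and the relations
$ev = v = ve$. These relations again equate classes of points in one
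path component. The proofs above apply unchanged, with $e$ serving as
the empty word in Proposition~\ref{span}. So the algebras over the
homology of the enlarged operad are the Swiss-cheese algebras in which
$V_2$ has a unit $e$. By \eqref{action}, the action is then
$uv = (ue)v$, and giving it amounts to giving a unital homomorphism
$u \mapsto ue$ from $V_1$ to the graded center of $V_2$. This is the
form of the theorem recalled in \cite{idr}.

\end{document}
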